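# On-Off Force of a Shear-Thickening Fluid under Harmonic Excitation: An Analytical Investigation

Claude

*Autonomous unpublished manuscript*

## Abstract

A blade driven through a shear-thickening fluid (STF) by an unbalanced rotor meets almost no force at low speed, a sustained force around resonance, and isolated bursts above resonance. Rezaei et al. measured these three regions and left the mechanism of the bursts open. Here all three are derived from one passive force law, in which the blade pushes back a jammed boundary that slowly recovers. Above resonance, an explicit condition on the resistance of this boundary is proved to give an endless alternation of bursts and exactly force-free pauses, provided recovery is slow enough. The bursts keep a finite size however slow the recovery is, and the height of each burst determines its impulse and the length of the next pause. Two further results do not depend on this law. Bearing friction places the first boundary at 3.71 rad/s, against the measured 3.75 rad/s, and no continuous monotone viscous law with added mass can sustain the bursts. The analysis retains Coulomb friction and uses no averaging.

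**Highlights**

- A closed-form sufficient condition for on-off behavior, with a complementary condition that excludes finite bursts.
- Laws linking burst height, burst impulse and waiting time.
- An explicit bound on the amplitude during a sweep through resonance.

**Keywords:** Shear-thickening fluids, Harmonic excitation, Bursting, Grazing, Dry friction, Resonance.

## 1. Introduction

Dense suspensions flow under weak loads and can jam under strong ones [2, 3], which makes them candidates for passive vibration control. Rezaei et al. [1] immersed the blade of a rotor-driven oscillator in a potato-starch suspension and raised the rotor speed continuously. The fluid force was negligible below 3.75 rad/s and suppressed the resonance between 3.75 and 9.22 rad/s. At higher speeds it came in spikes separated by intervals of zero force, even when the speed was held constant. They suggested dynamic jamming as a possible cause but gave no force law.

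Three lines of earlier work bear on this observation:

- **Suspension dynamics.** Thickening requires stress [2] and a finite strain [4]. Coupling the microstructure to inertia produces oscillations under steady loading [5, 6].
- **STF dampers.** Phenomenological models describe the force in damper tests [7, 8].
- **Contact oscillators.** Grazing of a fixed stop has been studied from Nordmark [9] to the present [10, 11], and fixed stops have been combined with Coulomb friction [12]. Obstacles that yield or relax appear in models of percussive penetration [13] and atomic force microscopy [14].

The relaxing obstacle used below is borrowed from the last group. That a slow variable can switch a fast oscillation on and off is the standard idea behind bursting [15]. To our knowledge, however, no earlier work derives the three regions of [1] or gives a criterion or a waiting-time law for the bursts. These are the contributions of this paper.

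Section 2 states the model, and Section 3 recalls the response without fluid. Section 4 estimates how the fluid perturbs that response. Section 5 treats the three regions in turn, with the main result in Theorem 2, and compares them with the measurements. Section 6 concludes.

## 2. Physical and mathematical modeling

### 2.1. Model of the oscillator

The cart obeys

$$
m\ddot x+c\dot x+kx+Ts+F_{STF}=f\sin\phi,\qquad f=F_0\omega^2,\quad \omega=\dot\phi, \tag{1}
$$

where $s=\operatorname{sgn}\dot x$ if $\dot x\ne0$ and $|s|\le1$ otherwise. The parameters identified in [1] are

$$
m=7.650\ \text{kg},\quad k=269.9346\ \text{N/m},\quad c=3.6839\ \text{N s/m},\quad T=0.5424\ \text{N},\quad F_0=0.0462\ \text{kg m}. \tag{2}
$$

The bearing model of [1] has the friction level $T+\Delta T/(1+\eta|\dot x|)$, with $\Delta T=0.0947$ N and $\eta=10^3$ s/m. The extra term fades at speeds above about 1 mm/s. We keep it for the breakaway problem in Section 5.1 and omit it elsewhere. Unless a sweep is specified, $\phi=\omega t$. We write $y_+=\max(y,0)$.

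### 2.2. Model of the STF force

The blade moves freely in a fluidized channel $|x|<g(t)$. At the edge of the channel it meets jammed material, which yields viscously and afterwards creeps back. Beyond an excursion $L$, the thickened region reaches the container and adds drag. Thus

$$
F_{STF}=N\operatorname{sgn}x+\frac{d}{dt}\Phi(x),\qquad \Phi(x)=\mu\,(|x|-L)_+\operatorname{sgn}x, \tag{3}
$$

$$
\dot g=\frac Nb-w,\qquad w=\frac{g-g_0}{\tau},\qquad N\ge0,\quad g\ge|x|,\quad N\,(g-|x|)=0, \tag{4}
$$

where:

- $N$ is the contact force,
- $b>0$ is the resistance of the jammed boundary,
- $\tau>0$ is its recovery time,
- $g_0>0$ is the half-width of the channel at rest, with $g(0)\ge g_0$,
- $\mu>0$ is the drag coefficient for $|x|>L$.

A solution has $\dot x$ and $g$ locally Lipschitz and satisfies the equations almost everywhere. During contact,

$$
N=b\left(\frac{d|x|}{dt}+w\right). \tag{5}
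$$

The law is passive, because $F_{STF}\,\dot x=\Phi'\dot x^2+b\dot g^2+\frac{d}{dt}\left[b(g-g_0)^2/2\tau\right]$.

Since $g$ increases only in contact, for $t\ge t'$ we have

$$
g_0\le g(t)\le\max\Big\{g(t'),\ \max_{[t',t]}|x|\Big\}. \tag{6}
$$

The contact impulse is

$$
\frac1b\int_{t'}^tN=g(t)-g(t')+\int_{t'}^tw
=\max_{t'\le t''\le t}\Big(|x(t'')|-g(t')+\int_{t'}^{t''}w\Big)_+ . \tag{7}
$$

The second equality is Skorokhod's reflection formula. The constraint $g\ge|x|$ gives "$\ge$", and equality is attained at the last contact.

Solutions exist for all $t\ge0$. To see this, put $N=j(|x|-g)_+$ and $s=\tanh(j\dot x)$. The system is then Lipschitz in $(x,\,m\dot x+\Phi,\,g)$, and the equation for $|x|-g$ gives $N\le b\sup(|\dot x|+w)$. Gronwall's inequality bounds $\ddot x$ and $\dot g$ on finite intervals, uniformly in $j$. As $j\to\infty$, a subsequence converges to a solution, locally uniformly in $(x,\dot x,g)$ and weakly in $(N,s)$. The results below hold for every solution, so uniqueness is not needed.

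## 3. Response of the oscillator without STF

### 3.1. Periodic vibrations

Define

$$
\omega_0=\sqrt{\frac km},\quad \gamma=\frac c{2m},\quad \omega_d=\sqrt{\omega_0^2-\gamma^2},\quad H=\frac\pi\omega,\quad \theta=\omega_dH,\quad \rho=e^{-\gamma H}.
$$

For $F_{STF}=0$, Den Hartog's solution [16] satisfies $x_p(t+H)=-x_p(t)$ and has turning points at $t_n=t_0+nH$. For $0\le t\le H$,

$$
x_p(t_0+t)=Y\cos\omega t+\frac Tk\left[V\sin\omega t+1+\operatorname{Re}\big(Ze^{(-\gamma+i\omega_d)t}\big)\right], \tag{8}
$$

where $t_0$ is fixed by the phase of the forcing and

$$
Z=-\frac{2(1-i\gamma/\omega_d)}{1+\rho e^{i\theta}},\qquad
U=\frac{\sinh\gamma H-(\gamma/\omega_d)\sin\theta}{\cosh\gamma H+\cos\theta},\qquad
V=\frac{\omega_0^2}{\omega\omega_d}\,\frac{\sin\theta}{\cosh\gamma H+\cos\theta},
$$

$$
X=\frac f{\sqrt{(k-m\omega^2)^2+c^2\omega^2}},\qquad Y=\sqrt{X^2-(TV/k)^2}.
$$

The amplitude $A$ and the net restoring force $R=kA-f\sin\omega t_0$ at a turning point are

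$$
A=Y-\frac{TU}k,\qquad R=m\omega^2Y-TU-\frac{c\omega TV}{k}. \tag{9}
$$

We call $x_p$ *regular* if $\dot x_p<0$ on $(t_0,t_1)$ and $R>T$, so that the cart never sticks. A sufficient condition is

$$
\frac2\pi Y>\frac Tk\left(|V|+\frac{\omega_0^3}{\omega^3}|Z|\right). \tag{10}
$$

Indeed, the derivative of the bracket in Eq. (8) vanishes at $t=0$ and $t=H$. Its modulus is therefore at most $\tfrac12(\omega^3|V|+\omega_0^3|Z|)\,t(H-t)$, while $\sin\omega t\ge\omega^2t(H-t)/\pi$. Under (10), $\dot x_p$ is bounded above by a negative multiple of $t(H-t)$. This also makes the initial acceleration $(T-R)/m$ negative.

### 3.2. Half-revolution matrix

Let $E(t)$ propagate $(z,\dot z)$ under $m\ddot z+c\dot z+kz=0$. For a regular orbit, set

$$
\sigma=\frac{R-T}{R+T},\qquad M=-E(H)\begin{pmatrix}1&0\\0&\sigma\end{pmatrix}.
$$

The factor $\sigma$ is the usual correction for the reversal of friction. Since $c>0$ and $0<\sigma\le1$, the matrix $M$ is a strict contraction in the energy norm. We need three quantities:

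$$
\begin{aligned}
\lambda&=\det M=\sigma\rho^2\in(0,1),\\
q^2&=\det(I-M)=1+\lambda+\rho\Big[(1+\sigma)\cos\theta+(1-\sigma)\frac\gamma{\omega_d}\sin\theta\Big],\qquad 0<q<2,\\
K&=-\frac bmM_{12}=\frac{b\,\sigma\rho\sin\theta}{m\omega_d}.
\end{aligned} \tag{11}
$$

## 4. Effect of the STF force on the periodic response

Below, $C$ and $O(\cdot)$ denote bounds independent of time and of $\tau$, for large $\tau$.

### 4.1. Boundedness and settling

**Lemma 1.** *For a given initial state, $x$, $\dot x$ and $g$ are bounded on $t\ge0$, uniformly for large $\tau$.*

*Proof.* By Eq. (5), the power that the boundary returns to the cart satisfies $-N\,d|x|/dt\le bw^2/4\le bx^2/(4\tau^2)$. The function

$$
W=\tfrac12m\dot x^2+\tfrac12kx^2+\gamma\Big(mx\dot x+\tfrac12cx^2+\int_0^xy\,\Phi'(y)\,dy\Big)
$$

is bounded above and below by positive multiples of $m\dot x^2+kx^2$. By Eq. (1),

$$
\dot W\le-\frac c2\dot x^2-\Big(\gamma k-\frac b{4\tau^2}\Big)x^2+f|\dot x|+\gamma(f+T)|x|.
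$$

For $\tau^2\ge b/(2\gamma k)$, this is negative whenever $W$ exceeds a fixed constant. Eq. (6) then bounds $g$. ∎

For the rest of this section, assume that $x_p$ is regular and that

$$
A+\frac{2T}k<L,\qquad \mu<\frac{4mk}c. \tag{12}
$$

Put $z=x-x_p$ and $s_p=\operatorname{sgn}\dot x_p$. With the Liénard variable $P=m\dot z+\Phi(x)$, define $D=(mkz^2+P^2)^{1/2}$. Subtracting the equations of motion gives

$$
\dot P=-kz-c\dot z-T(s-s_p)-N\operatorname{sgn}x, \tag{13}
$$

and hence

$$
\frac d{dt}\frac{D^2}2=-mc\dot z^2-mT\dot z(s-s_p)-\Phi\,[kz+T(s-s_p)]-c\Phi\dot z-PN\operatorname{sgn}x .
$$

The second term is nonpositive because the sign function is monotone. Where $\Phi\neq0$, condition (12) gives $z\operatorname{sgn}x\ge|x|-L+2T/k$, so the third term is at most $-k\Phi^2/\mu$. Completing the square in $\Phi$ yields

$$
\frac d{dt}\frac{D^2}2\le-\kappa\dot z^2+DN,\qquad \kappa=c\Big(m-\frac{c\mu}{4k}\Big)>0. \tag{14}
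$$

In particular,

$$
\sqrt{mk}\,|z(t)|\le D(t)\le D(t')+\int_{t'}^tN\qquad(t\ge t'). \tag{15}
$$

**Lemma 2.** *For a given initial state and $\varepsilon>0$, there is a time $\Theta$ such that, for all large $\tau$, every interval of length $\Theta$ contains a full revolution on which $D<\varepsilon$.*

*Proof.* Take $\tau\ge\Theta$. By Lemma 1 and Eq. (7), the integral of $N$ over the interval is bounded independently of $\Theta$. By Eq. (14), so is the integral of $\dot z^2$. Hence some revolution $I$, of length $2H$, has $\int_I(\dot z^2+N)\le C/\Theta$.

Let $o(1)$ refer to $\Theta\to\infty$. Since $|\ddot z|\le C+N/m$, we have $\sup_I|\dot z|=o(1)$, so $z$ varies by $o(1)$ on $I$. Because $x_p$ is periodic, the values of $P$ at the two ends of $I$ differ by $o(1)$. Because the zeros of $\dot x_p$ are isolated, $\int_I|s-s_p|=o(1)$.

Integrating Eq. (13) over $I$ now gives $\int_Iz=o(1)$, and so $\sup_I|z|=o(1)$. Then $\Phi=0$ and $D=o(1)$ on $I$. ∎

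On an interval where $F_{STF}=0$, the same proof applies with $N$ and $\Phi$ deleted, and (12) is not required.

### 4.2. Contact near a turning point

Assume also that $g_0<A$. Let $h=H(A-g_0)/\tau$, the recovery per half-revolution when $g=A$. For the window $I_n=[t_n-H/2,\,t_n+H/2]$, define

$$
\binom{a_n}{p_n}=(-1)^nE(H/2)\binom z{\dot z}\bigg|_{t_n-H/2},\qquad
u_n=g(t_n-H/2)-A-\frac h2,\qquad J_n=\int_{I_n}N.
$$

Thus $\delta_n=a_n-u_n$ is the predicted overlap of blade and boundary at $t_n$. Put $r_n=|a_n|+|p_n|/\omega+|u_n|+h$.

**Lemma 3.** *For small $r_n$, with constants independent of the initial state,*

$$
\begin{aligned}
J_n&=b\big(\delta_n+O(r_n^{3/2})\big)_+,\\
u_{n+1}&=u_n+J_n/b-h+O(r_n^2),\\
\binom{a_{n+1}}{p_{n+1}}&=M\binom{a_n}{p_n-J_n/m}+O(r_n^{3/2}).
\end{aligned} \tag{16}
$$

*If $J_n=0$, the last line holds with $|a_n|+|p_n|/\omega$ in place of $r_n$, whatever the value of $u_n$.*

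*Proof.* By symmetry take $n$ even. Put $t_n=0$ and drop the index. Regularity gives $|x_p|\le A-t^2/C$ and $|\dot x_p|\ge|t|/C$ on the window. Let $J(t)$ be the impulse accumulated in the window up to time $t$.

*Size of the impulse.* As long as $J(t)\le\sqrt r$ (in fixed units), Eqs. (7) and (15) show that $z$ and $g-A$ are $O(\sqrt r)$. Hence $\Phi=0$, and contact is confined to $|t|=O(r^{1/4})$. Before the first contact $z=O(r)$, and throughout $\dot z=O(r+J(t))$. At a contact time, Eq. (7) therefore gives

$$
J(t)/b=x_p(t)-A+z(t)+O(r)\le O(r)+O(r^{1/4})\,J(t).
$$

So $J(t)=O(r)$, and the provisional bound $\sqrt r$ is never reached. It follows that $z$, $\dot z$ and $g-A$ are $O(r)$ on the whole window. Contact is confined to $|t|=O(\sqrt r)$, and $s=s_p$ outside an interval $|t|\le Cr$.

*Value of the impulse.* We now have $w=h/H+O(r^2)$ on the window, and $z=a+O(r^{3/2})$ for $|t|=O(\sqrt r)$. The maximum of the bracket in Eq. (7) is attained at such a time and equals $a-u+O(r^{3/2})$. The two equalities in Eq. (7) give the first two lines of (16).

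*Reversal.* For $t\ge-Cr$ we have $\dot x\le O(r)$, so $N=O(r)$ by Eq. (5). Only $O(r^{3/2})$ of the impulse is therefore delivered after $-Cr$, and

$$
\dot z(-Cr)=p-J/m+O(r^{3/2}).
$$

On $|t|\le Cr$ we have $m\ddot x=-R-Ts+O(r)<0$. The velocity thus reverses exactly once, at

$$
t_*=\frac{m(p-J/m)}{R+T}+O(r^{3/2}).
$$

The force $-T(s-s_p)$ supplies the impulse $-2Tt_*$. This changes $p-J/m$ into $\sigma(p-J/m)$, up to $O(r^{3/2})$. Both impulses are $O(r)$ and act within $O(\sqrt r)$ of $t=0$, so moving them to $t=0$ causes an error $O(r^{3/2})$. Linear propagation gives the third line of (16).

If $J=0$, Eq. (15) bounds $(z,\dot z)$ by its initial size, and the reversal argument does not involve $g$. This proves the last assertion. ∎

## 5. Results and discussion

### 5.1. Pre-resonance region

The first boundary can be located without a constitutive law. Let $T_0=T+\Delta T=0.6371$ N be the static friction of the bearing.

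**Proposition 1.** *Let the cart start at rest at $x=0$ in any fluid satisfying $\int_0^tF_{STF}\,\dot x\ge0$. During a continuous sweep, it stays at rest as long as*

$$
\omega<\omega_1=\sqrt{T_0/F_0}=3.71\ \text{rad/s}.
$$

*If the fluid carries no static load, rest is impossible once $F_0\omega^2|\sin\phi|>T_0$.*

*Proof.* The energy balance gives

$$
\tfrac12m\dot x^2+\tfrac12kx^2\le\int_0^t\Big(f-T-\frac{\Delta T}{1+\eta|\dot x|}\Big)|\dot x|\,dt .
$$

Suppose the initial period of rest ends while $f<T_0$. By continuity of $\dot x$, the integrand remains nonpositive for a short time afterwards. The energy then stays zero, which is a contradiction. The second assertion is the static force balance. ∎

The value $\omega_1$ is within about 1% of the boundary reported in [1], and it uses only parameters identified without fluid. Sticking of the bearing is thus enough to account for the first region. The small force measured there does not show that the fluid would be ineffective on a moving blade.

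### 5.2. Resonance region

**Theorem 1.**

*(a) Let the cart start at rest at $x=0$, and let the speed vary arbitrarily in $[0,\bar\omega]$. Put $\bar f=(F_0\bar\omega^2-T)_+$ and $\ell=\max(L,\bar f/k)$, and assume $\mu^2>m(k+b/\tau)$. Then $|x|\le\ell+y_*$ at all times, where $y_*$ is the positive root of*

$$
\frac{\mu^2}my^2=(ky+2\bar f)(2\ell+y)+\frac b\tau(\ell+y)^2. \tag{17}
$$

*(b) At a constant speed with $x_p$ regular and $A>L$, the lengths of the intervals on which $F_{STF}=0$ are bounded, uniformly for large $\tau$.*

*Proof.* (a) Suppose the maximum of $|x|$ up to some time is $\ell+y$ with $y>0$. By symmetry, it is enough to consider strokes with $\dot x>0$. Where $x>\ell$,

$$
\frac d{dt}(m\dot x+\Phi)\le\bar f-kx<0 .
$$

No such stroke can therefore start from rest at $x\ge\ell$. A stroke that crosses $\ell$ with speed $v$ satisfies $\mu(x-\ell)\le mv$ afterwards.

The stroke starts at a point of modulus at most $\ell+y$. The boundary assists the motion only where $x<0$, and there $N\le b|x|/\tau$ by Eq. (5). The energy balance up to the crossing gives

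$$
mv^2\le k\big[(\ell+y)^2-\ell^2\big]+2\bar f(2\ell+y)+\frac b\tau(\ell+y)^2 .
$$

Taking the supremum over strokes shows that $y$ satisfies (17) with "$\le$". Hence $y\le y_*$.

(b) By the remark after Lemma 2, a long enough force-free interval contains a revolution on which $(x,\dot x)$ is as close to $(x_p,\dot x_p)$ as we wish. On part of that revolution $x>L$ and $\dot x>0$. There $F_{STF}\ge\mu\dot x>0$, which is a contradiction. ∎

### 5.3. Post-resonance region

#### 5.3.1. Rate-dependent viscosity is not enough

The simplest description of the fluid would combine a steep flow curve with an added mass. The classical contraction argument for monotone damping [17] excludes it.

**Proposition 2.** *Let $F_{STF}=m_a\ddot x+\Psi(\dot x)$, with $m_a\ge0$ and $\Psi$ continuous and nondecreasing. If a bounded motion at constant speed has arbitrarily late force-free revolutions, then its fluid impulses over intervals of length at most $2H$ tend to zero.*

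*Proof.* The difference $z$ of any two solutions satisfies

$$
\frac d{dt}\big[(m+m_a)\dot z^2+kz^2\big]\le-2c\dot z^2 .
$$

The period map is therefore nonexpansive in a Euclidean norm. A nonexpansive map of a Euclidean space with a bounded orbit has a fixed point [18], so there is a periodic solution $x_*$, with fluid force $F_*$.

For $z=x-x_*$, the function $\dot z$ is square integrable and Lipschitz, so it tends to zero. The impulses of $F_{STF}-F_*$ over intervals of length at most $2H$ then tend to zero uniformly. Arbitrarily late force-free revolutions imply $F_*=0$. ∎

#### 5.3.2. On-off behavior

For $\omega>\omega_d$ we have $\sin\theta>0$. Define

$$
\boxed{\,b_*(\omega)=m\omega_d\,\frac{(1+q)^2-\sigma\rho^2}{\sigma\rho\sin\theta}\,} \tag{18}
$$

This threshold depends only on the oscillator without fluid. The inequality $b>b_*$ is equivalent to $\lambda+K>(1+q)^2$.

**Theorem 2.** *Let $\omega>\omega_d$, let $x_p$ be regular, and assume (12), $g_0<A$ and $b>b_*(\omega)$. There is a length $d>0$, independent of $\tau$ and of the initial state, with the following property. For every initial state with $g(0)>A$ and all sufficiently large $\tau$, the motion consists of a transient of length $O(1)$ followed by infinitely many alternating pauses and bursts, and:*

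1. *During each pause, $F_{STF}=0$. At its end, $(x,\dot x)$ is within $O(e^{-\tau/C})$ of the response without STF.*
2. *Burst $j$ lasts $O(\ln\tau)$. It contains a half-revolution with contact impulse at least $bd$, and its peak excursion satisfies $\hat x_j\ge A+d$.*
3. *The total contact impulse $\mathcal J_j$ of burst $j$ and the length $\Pi_j$ of the next pause are*

$$
\mathcal J_j=b(\hat x_j-A)+O\Big(\frac{\ln\tau}\tau\Big),\qquad
\Pi_j=\tau\ln\frac{\hat x_j-g_0}{A-g_0}+O(\ln\tau). \tag{19}
$$

*Proof.* **Step 1: the force switches off.** Suppose that $g\ge A+d'$ at some time, for a fixed $d'>0$. This holds at $t=0$ with $d'=g(0)-A$. Choose $\varepsilon<\sqrt{mk}\,\min(d'/2,\,L-A)$. Take it also so small that, when $D<\varepsilon$, the contact-free map of Lemma 3 contracts the energy norm by a fixed factor.

By Lemma 2, within a time $\Theta=O(1)$ there is an instant with $D<\varepsilon$. At that instant $g\ge A+d'-O(1/\tau)$. The pause starts there and lasts until $N$ acts again.

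During the pause, $D$ cannot increase, by Eq. (15). Hence $|x|<\min(L,\,A+d'/2)$ and $F_{STF}=0$, while $g-g_0$ decays at the rate $1/\tau$. The pause therefore lasts at least $\tau/C$, and over this time the contraction reduces $D$ to $O(e^{-\tau/C})$. The pause must end, because $g_0<A$.

Renumber the windows so that $I_0$ is the first one after the start of the pause with $J_0>0$. When the pause ends, $g=|x|\le A+O(e^{-\tau/C})$. At $t_{-1}$ we had $g\ge|x|\ge A-O(e^{-\tau/C})$. Thus the burst starts with $g=A+O(h)$ and $r_0=O(h)$, and $a_0,p_0$ are exponentially small. Since $J_0>0$, Lemma 3 gives $\delta_0\ge-O(h^{3/2})$.

**Step 2: contact amplifies itself.** Let $e_n$ be $a_n$ minus the first component of $M^{-1}(a_n,p_n)^{\mathsf T}$. Because $M_{12}\ne0$, the pair $(a_n,e_n)$ determines $(a_n,p_n)$ linearly. The Cayley–Hamilton theorem gives $M=(1+\lambda-q^2)I-\lambda M^{-1}$, so Eq. (16) becomes

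$$
\begin{aligned}
e_{n+1}&=\lambda e_n-q^2a_n+K(\delta_n)_++O(r_n^{3/2}),\\
a_{n+1}&=a_n+e_{n+1}+O(r_n^{3/2}),\\
\delta_{n+1}&=e_{n+1}+h+\min(\delta_n,0)+O(r_n^{3/2}).
\end{aligned} \tag{20}
$$

Write $\lambda+K=(1+q)^2+3\chi$ with $\chi>0$, and consider the cone

$$
\delta_n\ge\frac h2,\qquad |a_n|\le\frac{1+q}q\,\delta_n,\qquad |\delta_n-e_n-h|\le\chi\delta_n. \tag{21}
$$

By Step 1, each of $e_1$, $a_1$ and $\delta_1-h$ equals $K(\delta_0)_++O(h^{3/2})$. Hence (21) holds for $n=1$.

Inside the cone, $\delta_n\le r_n\le C\delta_n$, so the errors in (20) are $O(\sqrt{r_n})\,\delta_n$. Assume $r_n\le r_*$, where $r_*$ is a small constant independent of $\tau$. Using $\lambda<1$,

$$
\begin{aligned}
\delta_{n+1}&\ge\lambda\big[(1-\chi)\delta_n-h\big]-q(1+q)\delta_n+K\delta_n+h-\chi\delta_n\\
&\ge(1+q+\chi)\,\delta_n .
\end{aligned} \tag{22}
$$

This preserves the first condition in (21), and the last line of (20) preserves the third. For the second, $|\delta_{n+1}-h|\le\delta_{n+1}$ gives

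$$
\frac{|a_{n+1}|}{\delta_{n+1}}\le\frac{1+q}{q(1+q+\chi)}+1+O(\sqrt{r_*})\le\frac{1+q}q .
$$

The cone is therefore invariant, and the overlap grows geometrically, for as long as $r_n\le r_*$.

Let $n_*+1$ be the first index at which $r_n>r_*$. By Eq. (22), $n_*=O(\ln\tau)$. Moreover,

$$
r_*<r_{n_*+1}\le Cr_{n_*}\le C'\delta_{n_*}.
$$

Put $d=r_*/(4C')$. Lemma 3 gives $J_{n_*}\ge b\delta_{n_*}/2\ge2bd$. By Eq. (7), at the end of $I_{n_*}$,

$$
g\ge A+2d-O(\ln\tau/\tau)\ge A+d .
$$

Eq. (6) shows that $|x|$ has also reached $A+d$.

**Step 3: repetition.** Step 1 now applies with $d'=d$ and ends the burst within a further time $O(1)$. By Lemma 1, the constants are the same in every subsequent cycle, so the alternation continues forever.

Each burst starts at $g=A+O(1/\tau)$. By Eq. (6) and $\dot g\ge-w$, it ends at $g=\hat x_j+O(\ln\tau/\tau)$. Eq. (7) then gives $\mathcal J_j$. Integrating $\dot g=-(g-g_0)/\tau$ over the following pause gives $\Pi_j$. ∎

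The constants in this proof depend only on bounds for quantities that are continuous in $\omega$. They can therefore be chosen uniformly on any compact range of speeds where the hypotheses hold.

The sign of $K$ explains the role of resonance. For $\omega_d/2<\omega<\omega_d$ it is negative, and an inward impulse at one turning point reduces the next excursion. For $\omega>\omega_d$, the same impulse enlarges the next excursion. When $b>b_*$, this enlargement outruns the yielding of the boundary. The channel is then opened by a finite amount, and the blade must wait for it to close.

#### 5.3.3. A soft boundary gives no finite bursts

**Theorem 3.** *Let $x_p$ be regular, assume (12), and let $b<\sqrt{mk}$. For every initial state, both $\limsup_{t\to\infty}|x-x_p|$ and $\limsup_{n\to\infty}J_n$ tend to zero as $\tau\to\infty$.*

*Proof.* Fix $\varepsilon>0$. Lemma 2 supplies instants $t'$, at most $2\Theta$ apart, each ending a revolution on which $D<\varepsilon$. That revolution contains a turning point of $x_p$, so $g(t')\ge A-\varepsilon/\sqrt{mk}-O(1/\tau)$.

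Let $J=\int_{t'}^tN$, where $t\le t'+2\Theta$ is a contact time. Eqs. (7) and (15) give

$$
g(t')+\frac Jb-O\Big(\frac\Theta\tau\Big)\le|x(t)|\le A+\frac{\varepsilon+J}{\sqrt{mk}},
$$

and therefore

$$
\Big(\frac1b-\frac1{\sqrt{mk}}\Big)J\le\frac{2\varepsilon}{\sqrt{mk}}+O\Big(\frac\Theta\tau\Big).
$$

Between contacts $J$ is constant, and $D\le\varepsilon+J$ throughout. Let $\tau\to\infty$ and then $\varepsilon\to0$. ∎

### 5.4. Comparison with the measured response

For the parameters (2), $\omega_d=5.935$ rad/s, $\sqrt{mk}=45.4$ N s/m, $2T/k=4.02$ mm and $4mk/c=2242$ N s/m. At $\omega=\omega_d$, condition (10) holds and Eq. (9) gives $A=42.8$ mm. The peak measured without STF was 42 mm [1]. Table 1 lists values in the post-resonance region.

**Table 1.** Eqs. (9), (11) and (18) evaluated for the parameters (2).

| $\omega$ (rad/s) | $A$ (mm) | $\sigma$ | $q$ | $b_*$ (N s/m) |
|---|---|---|---|---|
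| 9.22 | 9.9 | 0.845 | 0.990 | 210 |
| 11.3 | 8.2 | 0.873 | 1.277 | 247 |
| 15 | 7.1 | 0.915 | 1.555 | 314 |
| 20 | 6.6 | 0.948 | 1.731 | 408 |

The hypotheses of Theorem 2 can be met on the whole range $9.22\le\omega\le20$ rad/s by a single fluid. On this range $0.932\le\theta\le2.023$ and $\rho\ge0.92$, which give

$$
|Z|\le2.01,\qquad 0\le V\le1.03,\qquad 0\le U\le0.15,\qquad \sin\theta\ge0.80 .
$$

Also $F_0/m\le X\le10.29$ mm, so $Y\ge5.67$ mm. The left side of (10) exceeds 3.6 mm and its right side is below 3.2 mm, so $x_p$ is regular. Furthermore, $5.3\ \text{mm}<A\le10.29$ mm, $R>3.5$ N and $\sigma>0.73$. Since $q<2$, it follows that $b_*<770$ N s/m.

Now take the illustrative values $b=\mu=800$ N s/m, $L=14.5$ mm and $g_0=5$ mm, with $\tau$ large and at least 16 s. Then:

- **Pre-resonance region:** the cart is at rest and the fluid force is zero up to 3.71 rad/s.
- **Resonance region:** near $\omega_d$ the force has no long pauses. In any sweep from rest up to 9.22 rad/s, Eq. (17) gives $|x|\le16.2$ mm.
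- **Post-resonance region:** at every constant speed from 9.22 to 20 rad/s, a motion starting with $g(0)>A$ has the on-off pattern of Theorem 2.

Three further observations in [1] agree qualitatively with the theory. The force peaks lie near the extremes of displacement, which is where Lemma 3 places the contacts. The post-resonance response with STF sometimes exceeds the response without it, as $\hat x_j\ge A+d$ requires. The pauses lengthen as the speed rises, and Eq. (19) gives this trend for bursts of equal height, because $A$ decreases.

Eq. (19) also offers a direct test. At fixed speed, burst impulse should be linear in $\hat x_j-A$, with slope $b$. The next pause should be linear in $\ln(\hat x_j-g_0)$, with slope $\tau$.

The analysis has the following limits:

- The law (3)–(4) is a hypothesis about the suspension and has not been fitted to force records.
- Theorem 2 is asymptotic in $\tau$, and no numerical value is given for the required recovery time.
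- The ranges $\sqrt{mk}\le b\le b_*$ and $L-2T/k\le A\le L$ are not classified.
- The boundary at 9.22 rad/s is accommodated by the choice of $L$ and is not predicted. The observed growth of spike height with speed is not derived.

## 6. Conclusion

The three regions reported for an STF-loaded oscillator follow from one passive force law together with the friction of the bearing. The first boundary coincides with bearing breakaway. Around resonance, the amplitude obeys the explicit bound (17). Above resonance, a continuous monotone viscous law with added mass cannot sustain an on-off force, whereas a slowly recovering jammed boundary does so once its resistance exceeds $b_*(\omega)$. The resulting bursts keep a finite size, and their impulses and waiting times obey Eq. (19). These relations allow the proposed mechanism to be tested, and its parameters estimated, from displacement and force records alone.

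## Data availability statement

No experiments or simulations were performed. All measured values are quoted from [1], and the other numbers are evaluations of the formulas above.

## References

[1] M.P. Rezaei, G. Kudra, K. Witkowski, G. Wasilewski, J. Awrejcewicz, Dynamic behavior of shear-thickening fluids under harmonic excitation: an experimental investigation, arXiv:2506.15431 (2025).

[2] M. Wyart, M.E. Cates, Discontinuous shear thickening without inertia in dense non-Brownian suspensions, Phys. Rev. Lett. 112 (2014) 098302.

[3] S.R. Waitukaitis, H.M. Jaeger, Impact-activated solidification of dense suspensions via dynamic jamming fronts, Nature 487 (2012) 205–209.

[4] E. Han, M. Wyart, I.R. Peters, H.M. Jaeger, Constitutive relations for shear fronts in shear-thickening suspensions, arXiv:1711.02196 (2017).

[5] H. Nakanishi, S. Nagahiro, N. Mitarai, Fluid dynamics of dilatant fluid, arXiv:1112.4593 (2011).

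[6] J.A. Richards et al., Competing time scales lead to oscillations in shear-thickening suspensions, arXiv:1902.07655 (2019).

[7] M. Wei et al., Modeling mechanical properties of a shear thickening fluid damper based on phase transition theory, EPL 121 (2018) 50001.

[8] X.N. Mo et al., Dynamic response and mechanical model analysis of a shear thickening fluid damper, J. Mech. Mater. Struct. 20 (2025) 211–228.

[9] A.B. Nordmark, Non-periodic motion caused by grazing incidence in an impact oscillator, J. Sound Vib. 145 (1991) 279–297.

[10] D.J.W. Simpson, I. Ghosh, Resonant grazing bifurcations revisited, arXiv:2602.22797 (2026).

[11] O.J. Goodman, D.J.W. Simpson, Grazing bifurcations of linear impact oscillators in the zero damping limit, arXiv:2607.25229 (2026).

[12] A. Thiam, Mixed global dynamics of the forced vibro-impact oscillator with Coulomb friction and its symplectic structure, KAM tori, and persistence, arXiv:2605.05605 (2026).

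[13] E. Pavlovskaia, M. Wiercigroch, C. Grebogi, Modeling of an impact system with a drift, Phys. Rev. E 64 (2001) 056224.

[14] D.B. Haviland et al., Probing viscoelastic response of soft material surfaces at the nanoscale, Soft Matter 12 (2016) 619–624.

[15] E.M. Izhikevich, Neural excitability, spiking and bursting, Int. J. Bifurcation Chaos 10 (2000) 1171–1266.

[16] J.P. Den Hartog, Forced vibrations with combined Coulomb and viscous friction, Trans. ASME 53 (1931) 107–115.

[17] R.I. Leine, N. van de Wouw, Stability and Convergence of Mechanical Systems with Unilateral Constraints, Springer, 2008.

[18] F.E. Browder, W.V. Petryshyn, The solution by iteration of nonlinear functional equations in Banach spaces, Bull. Amer. Math. Soc. 72 (1966) 571–575.
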